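\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\Retreat}{\textsc{Retreat}\xspace}
\newcommand{\Restart}{\textsc{Restart}\xspace}

\title{Tree Searching with Predictions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent walks through an unknown tree looking for a hidden goal. Each vertex
tells it how far away the goal is, but some vertices are wrong. How much
walking do the wrong answers cost? Banerjee, Cohen-Addad, Gupta and Li showed
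that a deterministic agent can reach the goal in
$(1+\delta)\,OPT+O(\Delta\cdot ERR/\delta)$ steps, where $OPT$ is the distance
to the goal, $\Delta$ is the maximum degree, and $ERR$ is the number of wrong
vertices.

\medskip
We give a simpler algorithm with a short, self-contained analysis. It also
removes the parameter $\delta$: the cost is $OPT+O(\Delta\cdot ERR)$.
\end{abstract}

\section{Introduction}

Suppose an agent is placed at a vertex $r$ of a tree that it has never seen,
and must walk to a goal vertex $g$ that it will recognize only on arrival. To
guide it, each vertex $v$ displays a \emph{prediction} $f(v)$ of the distance
$d(v,g)$. With perfect predictions the agent always steps to the neighbor with
the smallest one, and pays exactly $d(r,g)$. But an unknown set
$\cE:=\{v\mid f(v)\neq d(v,g)\}$ of vertices is \emph{erroneous}, and these may
display anything.

Banerjee, Cohen-Addad, Gupta and Li~\cite{BCGL} introduced this
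\emph{exploration problem}. Their main result \cite[Theorem~1.1]{BCGL} is that,
for every constant $\delta>0$, a deterministic algorithm solves it on
unweighted trees of maximum degree $\Delta$ at cost
\begin{equation}\label{eq:old}
  (1+\delta)\,d(r,g)+O(\Delta|\cE|/\delta).
\end{equation}
Their algorithm maintains a hierarchy of suspended depth-first searches, and
its analysis runs through ten lemmas. This leads to our question:
\begin{quote}
  \emph{Is there a simple strategy with this guarantee, and a simple reason
  why it works?}
\end{quote}

\subsection{Our Results}

We give such a strategy, and its guarantee is somewhat stronger.

\begin{restatable}[Exploration]{theorem}{Main}\label{thm:main}
  On every unweighted tree of maximum degree $\Delta$, the deterministic
  algorithm \Restart reaches the goal at cost at most
  \[ d(r,g)+O(\Delta|\cE|). \]
  The hidden constant is absolute, and the algorithm is told none of $d(r,g)$,
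  $\Delta$ and $|\cE|$.
\end{restatable}

Thus a single algorithm achieves~\eqref{eq:old} for every constant $\delta>0$.
The bound matches, up to the constant, the lower bound
$\max(d(r,g),\Omega(\Delta|\cE|))$ of~\cite{BCGL}. That paper attains the
coefficient $1$ on $d(r,g)$ when the agent is given extra information: either
the distance $d(r,g)$, or the whole tree with its predictions.

\subsection{Our Techniques}

We keep the plan of~\cite{BCGL}: first solve the problem when $D=d(r,g)$ is
known, and then remove this assumption. We also borrow their anchors and loads,
their rule of entering the least loaded branch, and their idea of restarting
from a centroid whose distance to the goal is found by a vote. The savings come
from new rules for when to turn back and when to restart.

Suppose $D$ is known. A correct vertex off the $r$-$g$ path can then name the
edge at which the agent took a wrong turn; we say that it \emph{blames} this
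edge. The \emph{load} of an edge counts the visited vertices that blame it. The
agent cannot afford to walk back to every blamed edge, since one erroneous
vertex near the goal could send it all the way to the root. We therefore use
the following rule:
\begin{quote}
  \emph{When a load reaches a power of two, say $m$, take $2m$ steps toward
  the root.}
\end{quote}
The cost of these retreats is a geometric sum. They are also long enough: in a
wrong branch, every vertex behind the agent either adds to the load or is
erroneous, so once the load exceeds the number of errors, the next retreat
leaves the branch. This one rule replaces the critical nodes, degenerate nodes
and saved search positions of~\cite{BCGL}. See \S\ref{sec:known}.

When $D$ is unknown, we estimate it, run the above algorithm on a budget, and
double the budget if the goal is not found. In~\cite{BCGL} the budget limits
the number of visited vertices. Useful progress then consumes budget, and this
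is the source of the loss $\delta\cdot d(r,g)$. We charge only for steps on
which the prediction fails to decrease. On a tree, the number of such steps
controls the excess length of the whole walk, so we never have to track where
an interrupted run has left the agent. The estimate itself is the upper
quartile of the votes in one connected set. See \S\ref{sec:general}.

\subsection{Related Work}

\textbf{Graph Searching.} Geometrically growing excursions are the classical
way to search a line or a star of rays without advice~\cite{Gal,BCR}, and our
retreats are an instance of this idea. For searching with distance predictions,
the closest work after~\cite{BCGL} is by DePavia, Tani and
Vakilian~\cite{DTV}. They give simple greedy algorithms that also handle
weighted graphs. Their exploration bounds depend on the magnitudes of the
errors, however, and do not imply~\eqref{eq:old}. We know of no proof
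of~\eqref{eq:old} other than the original one.

\textbf{Searching with Faulty Directions.} In a related model each vertex
points to a neighbor that is supposedly closer to the goal. Hanusse, Kranakis
and Krizanc~\cite{HKK} study adversarial faults in this model, and Boczkowski,
Feige, Korman and Rodeh~\cite{BFKR} study random ones. Directions are weaker
than distances: $D$ wrong directions can force a cost of $\Omega(2^D)$ on a
binary tree of depth $D$~\cite{BCGL}.

\textbf{Algorithms with Predictions.} Other kinds of predictions on trees have
been considered recently. Dinitz and Dong~\cite{DD} minimize the number of
queries given a predicted location of the target. Cosson, Huang, Mitzenmacher
and Vakilian~\cite{CHMV} explore with a team of agents given predicted subtree
sizes.

\section{Problem Setup and Definitions}

Let $T$ be a tree with unit edge lengths and maximum degree $\Delta$. Each
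vertex $v$ has an integer prediction $f(v)$. Vertices outside $\cE$ are
\emph{correct}, and we write $k:=|\cE|$. The tree may be infinite, provided
that $k$ is finite.

The agent moves in \emph{steps}, each across one edge. Standing at a vertex, it
sees the neighbors and the predictions of the vertex and its neighbors. The
search ends the moment the agent reaches $g$, and the cost is the number of
steps. (The cost in~\cite{BCGL} sums the distances between successive newly
visited vertices, which is at most the number of steps.) Ties that we leave
unspecified are broken in any fixed way.

\section{Exploring When the Distance Is Known}
\label{sec:known}

In this section the agent is given a number $D$, and we prove the following.

\begin{theorem}[Known Distance]\label{thm:known}
  If $D=d(r,g)$, then $\Retreat(r,D)$ reaches $g$ within $D+40\Delta k$ steps.
\end{theorem}

\subsection{Definitions: Blame and Load}

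Root $T$ at $r$. Let $\ell(v):=d(r,v)$, and let $T_v$ be the subtree consisting
of $v$ and its descendants. When we write an edge as $xy$, the vertex $x$ is the
parent of $y$.

\begin{definition}[Blame and Load]
  A vertex $u$ \emph{blames} the edge $xy$ if $u\in T_y$ and
  \[ f(u)=D-\ell(x)+d(x,u). \]
  The \emph{load} $\sigma(xy)$ is the number of vertices visited so far that
  blame $xy$.
\end{definition}

Since $d(x,u)=\ell(u)-\ell(x)$, the equation determines $\ell(x)$. So $u$
blames at most one edge, and the agent can identify this edge when it visits
$u$. In the language of~\cite{BCGL}, the vertex $x$ is the anchor of $u$.

Let $P$ be the path from $r$ to $g$. A \emph{side edge} is an edge $xy$ with
$x\in P$ and $y\notin P$.

\begin{claim}\label{clm:blame}
  Let $D=d(r,g)$. A correct vertex on $P$ blames no edge, and a correct vertex
  off $P$ blames the side edge above it.
\end{claim}

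\begin{proof}
  Let $u$ be correct, and let $x$ be its lowest ancestor on $P$, possibly $u$
  itself. Then $f(u)=d(x,g)+d(x,u)=D-\ell(x)+d(x,u)$. So $u$ blames the edge
  leading from $x$ toward $u$ if $u\ne x$, and blames nothing if $u=x$.
\end{proof}

\subsection{The \Retreat Algorithm}

The agent descends along least loaded edges, closes off dead ends, and retreats
whenever a load reaches a power of two.

\begin{algorithm}[h]
  \caption{$\Retreat(r,D)$}
  initially all vertices are open, all loads are $0$, and only $r$ counts as
  visited\;
  \While{the current vertex $x$ is not $g$}{
    \eIf{$x$ has no open child}{
      close $x$ and step to its parent\;
    }{
      step to an open child $y$ with the least load $\sigma(xy)$, breaking
      ties by least $f(y)$\;
      \If{this is the first visit to $y$, and $y$ blames an edge $e$}{
        $\sigma(e)\gets\sigma(e)+1$\;
        \lIf{$\sigma(e)\in\{1,2,4,\dots\}$}{take $2\sigma(e)$ steps toward
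        $r$, stopping early at $r$}
      }
    }
  }
\end{algorithm}

No vertex of $P$ is ever closed: the search ends at $g$, and any other vertex
of $P$ could be closed only after its child on $P$. In particular the root stays
open, so the algorithm is well defined for every $D$, right or wrong, and each
iteration takes at least one step.

\subsection{Analysis of the \Retreat Algorithm}

Assume now that $D=d(r,g)$. Nothing below $g$ is ever visited, so we may take
$g$ to be a leaf. Call a visited vertex \emph{stray} if it is erroneous or lies
off $P$, and let $N$ be the current number of stray vertices. We need two
bounds, each valid at all times.

\begin{lemma}[Few Stray Vertices]\label{lem:stray}
  $N\le 4\Delta k$.
\end{lemma}

\begin{lemma}[Few Upward Steps]\label{lem:up}
  The agent has taken at most $5N$ steps from a child to its parent.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
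  When the agent is at $v$, its number of steps is $\ell(v)$ plus twice the
  number of upward steps. By the two lemmas this is at most
  $\ell(v)+40\Delta k$. All ancestors of $v$ have been visited, so
  $\ell(v)\le D+N\le D+4\Delta k$. Hence the walk is finite. It can end only at
  $g$, where $\ell(g)=D$.
\end{proof}

\subsection{Bounding the Stray Vertices}

\begin{proof}[Proof of Lemma~\ref{lem:stray}]
  Fix a side edge $xy$, and let $x'$ be the child of $x$ on $P$. Let $a=a(xy)$
  be the number of erroneous vertices that lie in $T_y$, or equal $x'$, or
  blame $xx'$. By Claim~\ref{clm:blame} only erroneous vertices blame $xx'$, so
  $\sigma(xx')\le a$ at all times. We show that
  \begin{equation}\label{eq:load}
    \sigma(xy)\le 2a .
  \end{equation}
  Recall that $x'$ is always open, so the agent steps from $x$ to $y$ only if
  it prefers $y$ to $x'$.

  If $a=0$, then $\sigma(xx')=0$. Also $f(x')<f(y)$, since both vertices are
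  correct. So the agent never steps to $y$, and $\sigma(xy)=0$.

  If $a\ge1$, let $m$ be the power of two with $a<m\le 2a$. Suppose that
  $\sigma(xy)$ reaches $m$, on the visit to some $u\in T_y$. The path from $y$
  to $u$ has $d(x,u)$ vertices, all of them visited. At most $a$ are erroneous.
  The others blame $xy$, so there are at most $m$ of them. Thus
  $d(x,u)\le a+m<2m$, and the retreat takes the agent out of $T_y$. From then on
  $\sigma(xy)=m>a\ge\sigma(xx')$, so the agent never steps to $y$ again. This
  proves~\eqref{eq:load}.

  Now sum over the side edges. An erroneous vertex lies below at most one side
  edge, is the lower end of at most one edge of $P$, and blames at most one
  edge. Each vertex of $P$ has at most $\Delta-1$ side edges. Therefore
  $\sum a(xy)\le(1+2(\Delta-1))k=(2\Delta-1)k$. Every correct stray vertex is
  counted in the load of a side edge, so
  $N\le k+2(2\Delta-1)k\le4\Delta k$.
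\end{proof}

\subsection{Bounding the Upward Steps}

\begin{proof}[Proof of Lemma~\ref{lem:up}]
  A vertex is closed at most once, and closed vertices are stray, so closing
  accounts for at most $N$ upward steps. All other upward steps belong to
  retreats. An edge with load $\sigma\ge1$ has caused at most
  $2(1+2+\dots+2^{\lfloor\log_2\sigma\rfloor})<4\sigma$ of them. By
  Claim~\ref{clm:blame} only stray vertices add to loads, so the loads sum to
  at most $N$.
\end{proof}

\section{The General Algorithm}
\label{sec:general}

We now use Theorem~\ref{thm:known}, as a black box, to prove the main result.

\Main*

\subsection{Definitions: Waste and Votes}

The agent cannot tell how much longer its walk is than a shortest path. It can,
however, count the following steps, and this turns out to be just as good.

\begin{definition}[Wasted Step]
  A step from $u$ to $v$ is \emph{wasted} if $f(v)\ge f(u)$.
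\end{definition}

\begin{lemma}[Waste]\label{lem:waste}
  If a walk from a vertex $s$ to $g$ has $L$ steps, of which $W$ are wasted,
  then
  \[ W-2k\;\le\;L-d(s,g)\;\le\;2W. \]
\end{lemma}

\begin{proof}
  For each edge of the $s$-$g$ path, set aside one step that crosses it toward
  $g$. Since $T$ is a tree, the remaining $L-d(s,g)$ steps split into pairs that
  cross the same edge in opposite directions. Each pair contains a wasted step,
  which gives the second inequality. A step that was set aside can be wasted
  only if one of its ends is erroneous. There are at most $2k$ such steps, which
  gives the first.
\end{proof}

Let $S$ be a finite connected set of vertices. A \emph{centroid} of
$S$~\cite{Jordan} is a vertex $z\in S$ such that no component of $T-z$ contains
more than half of $S$. Any $z\in S$ minimizing $\sum_{u\in S}d(u,z)$ is one,
because moving $z$ one step into such a component would decrease the sum. Given
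$z$, the \emph{vote} of $u\in S$ is $f(u)-d(u,z)$.

\begin{lemma}[Quartile]\label{lem:vote}
  Let $S$ be a connected set of $B>4k$ vertices with $g\notin S$, and let $z$ be
  a centroid of $S$. Then the $\lceil B/4\rceil$-th largest of the $B$ votes
  equals $d(z,g)$.
\end{lemma}

\begin{proof}
  A correct vertex $u$ votes $d(u,g)-d(u,z)\le d(z,g)$, with equality if $u$ is
  outside the component of $T-z$ that contains $g$. So at most $k<B/4$ votes
  exceed $d(z,g)$, and at least $B/2-k>B/4$ votes equal it.
\end{proof}

\subsection{The \Restart Algorithm}

The algorithm works in rounds with a doubling budget $B$. Each round begins
wherever the previous one ended, and forgets everything seen before.

\begin{algorithm}[h]
  \caption{\Restart}
  \For{$B=1,2,4,\dots$}{
    run depth-first search from the current vertex until it has visited a set
    $S$ of $B$ vertices, counting the first\;\label{l:dfs}
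    walk to a centroid $z$ of $S$, and let $D$ be the $\lceil B/4\rceil$-th
    largest vote\;\label{l:vote}
    run $\Retreat(z,D)$, and interrupt it after its $B$-th wasted step\;
  }
\end{algorithm}

If $T$ has fewer than $B$ vertices, the depth-first search finds $g$. Every
round is finite: $f$ is integer-valued and bounded below, so the agent cannot
walk forever without wasting a step.

\subsection{Analysis of the \Restart Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lines~\ref{l:dfs} and~\ref{l:vote} take at most $2(B-1)$ and $B-1$ steps
  respectively. So the round with budget $B$ wastes at most $4B$ steps.

  We claim that a round with $B>42\Delta k$ finds the goal. Suppose that its
  depth-first search does not. Then $D=d(z,g)$ by Lemma~\ref{lem:vote}. By
  Theorem~\ref{thm:known}, an uninterrupted run of $\Retreat(z,D)$ reaches $g$
  within $d(z,g)+40\Delta k$ steps. By the first inequality of
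  Lemma~\ref{lem:waste}, it wastes at most $40\Delta k+2k<B$ of them. So the run
  is not interrupted, which proves the claim.

  If $k=0$, the first round thus finds the goal, with $z=r$, in $d(r,g)$ steps.
  Otherwise the last round has $B\le84\Delta k$. Since the budgets double, the
  entire walk from $r$ to $g$ wastes $W\le8\cdot84\Delta k$ steps. By the second
  inequality of Lemma~\ref{lem:waste}, its length is at most
  $d(r,g)+2W\le d(r,g)+1344\,\Delta k$.
\end{proof}

\section{Closing Remarks}

Theorem~\ref{thm:main} shows that, on trees, knowing the distance to the goal
or even the entire instance in advance improves the worst-case overhead by at
most a constant factor. We have not tried to optimize our constant, and it would
be interesting to determine the best one.

The main question left open in~\cite{BCGL} is exploration on graphs with cycles.
Our argument relies on the tree structure in both stages: a correct vertex must
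name a unique wrong turn, and a walk must undo each detour along the same edges.
Are there substitutes for these two facts in graphs of bounded doubling
dimension?

\end{document}
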